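\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{exam}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Local Minimizers and B-Stationary Points of Sampled Chance Constrained Programs from Polynomially Many Convex Subproblems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
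\maketitle

\begin{abstract}
The sample average approximation of a chance constrained program asks that at least a fraction $1-\alpha$ of $N$ convex scenario constraints hold. Wang, Jiang, Kong, and Balzano proved that a proximal difference-of-convex (DC) algorithm for this problem converges to a Karush-Kuhn-Tucker (KKT) point, assuming a constraint qualification and a Kurdyka-\L ojasiewicz (K\L) property. Such a point can admit feasible descent directions. We give algorithms with stronger guarantees that need no constraint qualification. For a convex objective and almost every right-hand side, we compute an exact local minimizer, no worse than a given feasible point, with $O(\alpha N\log(e/\alpha))$ convex subproblems. This bound does not depend on the dimension or on any condition number. Solving the same task for every right-hand side is NP-hard. For a DC objective with semialgebraic data, the whole sequence of iterates converges on every instance, and its limit satisfies a condition stronger than the earlier KKT condition. If the concave part is smooth, then for almost every right-hand side the limit is B-stationary, and an $\varepsilon$-B-stationary point is found with polynomially many subproblems. For almost every linear perturbation of such an objective, the convergence is linear without any K\L\ assumption.
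\end{abstract}

\section{Introduction}

A chance constrained program minimizes a function $f$ over a set $\mX\subseteq\R^n$, subject to the requirement that random inequalities $c_j(x,\xi)\le0$, $j=1,\dots,m$, hold jointly with probability at least $1-\alpha$. Its sample average approximation (SAA) draws scenarios $\xi^1,\dots,\xi^N$ and requires that at least $M:=\lceil(1-\alpha)N\rceil$ of them be satisfied. We write the SAA as
\begin{equation}\label{P}
\min_{x\in\mZ} f(x),\qquad \mZ:=\{x\in\mX:\ |\sigma(x)|\ge M\},\qquad \sigma(x):=\{i\in[N]:\ C_i(x)\le b_i\},
\end{equation}
where $[N]=\{1,\dots,N\}$ and $1\le M\le N-1$. The usual form has $C_i=\max_jc_j(\cdot,\xi^i)$ and $b=0$. We display the right-hand side $b\in\R^N$ because some of our results hold for every $b$ and others for Lebesgue-almost every $b$. In standard models with continuous distributions, the latter results hold with probability one; see Section~\ref{sec:sample}.

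Our standing assumption is as follows.

\begin{assumption}\label{AS}
\emph{(a)} $f=g-h$, where $g$ and $h$ are finite and convex on an open convex set $U\supseteq\mX$.\\
\emph{(b)} $\mX$ is closed and convex, and each $C_i:\R^n\to\R$ is convex.\\
\emph{(c)} A point $x^0\in\mZ$ is given, and $\mL:=\{x\in\mZ: f(x)\le f(x^0)\}$ is bounded.
\end{assumption}

Wang, Jiang, Kong, and Balzano \cite{WJKB} study this setting, with continuously differentiable $c_j$. They write the chance constraint as $G-H\le0$, where $G$ and $H$ are the sums of the $N-M+1$ and the $N-M$ largest numbers $C_i(x)-b_i$. Their algorithm linearizes $h$ and $H$ at each step. Their main result \cite[Theorems 1 and 2]{WJKB} assumes that a generalized Mangasarian-Fromovitz constraint qualification (MFCQ) holds at all feasible points and that a potential function has the K\L\ property. It concludes that the iterates converge to a KKT point of the DC formulation, at a rate governed by the K\L\ exponent. Conditions for the exponent $1/2$, which gives a linear rate, are left open.

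Such a KKT point need not be a local minimizer, even if $f$ is strongly convex and the constraints are linear (Example~\ref{ex}). The difficulty is that $\mZ$ is a union of $\binom NM$ convex pieces, and exponentially many of them can meet at one point. We show that local optimality can nevertheless be reached, on almost all instances, by examining very few pieces.

\subsection{Our Contributions}

Put
\begin{equation}\label{Q}
r:=N-M+1=\lfloor\alpha N\rfloor+1,\qquad Q:=1+r\Bigl(2+\log_2\frac Nr\Bigr).
\end{equation}
A \emph{subproblem} minimizes a convex function over $\mX$ subject to a subset of the scenario constraints. None of the following results assumes a constraint qualification.

\begin{enumerate}
\item \emph{Convex objectives.} Algorithm~\ref{alg1} stops after at most $Q$ subproblems. For almost every $b$, it returns an exact local minimizer of \eqref{P} that is no worse than its starting point (Theorem~\ref{thm:finite}). This is our main result. It replaces asymptotic convergence to a KKT point by finite termination at a local minimizer, and it uses no smoothness, strong convexity, or K\L\ property. The word ``almost'' cannot be removed from a polynomial-time result of this kind unless $\mathrm P=\mathrm{NP}$ (Proposition~\ref{prop:hard}).

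\item \emph{DC objectives.} Algorithm~\ref{alg2} is a proximal DC method built on Algorithm~\ref{alg1}. For every $b$, its accumulation points satisfy a condition that implies the KKT condition of \cite{WJKB} whenever their MFCQ holds (Theorem~\ref{thm:sub}). The whole sequence converges under a K\L\ hypothesis, in particular for all semialgebraic data (Theorem~\ref{thm:KL}). For semialgebraic data, differentiable $h$, and almost every $b$, the limit has no feasible first-order descent direction, that is, it is B-stationary.

\item \emph{Rates and complexity.} Suppose that $\nabla h$ is locally Lipschitz. For every $b$ and almost every linear perturbation of $f$, the iterates converge linearly, with no K\L\ or semialgebraicity hypothesis (Theorem~\ref{thm:lin}). For semialgebraic data and almost every $b$, an $\varepsilon$-B-stationary point is found with $O((Q+n)\varepsilon^{-2})$ subproblems (Theorem~\ref{thm:comp}).
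\end{enumerate}

These guarantees concern new algorithms. Example~\ref{ex} shows that the algorithm of \cite{WJKB} does not have the stationarity properties proved here. As in that paper, we need a feasible starting point and exact subproblem solutions.

\subsection{Related Works}

Local methods for the SAA include the sequential, smoothing, and augmented Lagrangian methods of \cite{CWZ,PLW,BSZ} and the locally convergent Newton method of \cite{ZPXL}. The closest successor of \cite{WJKB} is the work of Li, Jiang, and Jiang \cite{LJJ}. For smooth convex objectives, they give penalty DC algorithms that need no feasible starting point, and they prove exact penalty and stationarity results. They also characterize local minimizers through scenario subproblems, and give a sufficient condition for a local minimizer of a lifted problem to yield one of \eqref{P}. Local linear convergence for a penalized value-at-risk portfolio model, under a no-ties condition, is proved in \cite{Ng}. To our knowledge, no earlier method reaches a local minimizer of \eqref{P} with a number of convex subproblems that is polynomial in both $N$ and $n$.

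Discarding scenarios is an established idea. The sampling-and-discarding theory of Campi and Garatti \cite{CG} asks for a solution that violates all the discarded scenarios. Removal schemes are studied in \cite{RPM,JF}. When the scenario constraints matter at all, Theorem~\ref{thm:finite} produces such a solution with at most $Q$ subproblems. In computational geometry, Matou\v sek \cite{Mat} enumerates the optimal solutions that violate at most $k$ constraints, at a cost exponential in the dimension, and Chan \cite{Chan} treats local minima in low dimension. Our use of lexicographic tie-breaking and nondegeneracy follows that literature. The block-and-bisect search in Algorithm~\ref{alg1} is borrowed from Hwang's group testing procedure \cite{Hw}. The new ingredient is a rule for choosing a scenario that no better iterate can ever satisfy again.

For general DC programs, Pang, Razaviyayn, and Alvarado \cite{PRA} obtain B-stationary points by enumerating or sampling nearly active pieces; see also \cite{LHP}. Recent methods for complementarity and cardinality constraints appear in \cite{HLZZ,BM}. Our swap step adapts the idea of nearly active pieces, but generically needs at most $n$ of them. Our K\L\ argument is the standard one of \cite{AB,ABRS}, with a conjugate potential as in \cite{LPT,WJKB}. The use of Sard-type theorems to obtain regularity for generic perturbations is also known; see \cite{DIL,BHP}.

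\subsection{Notation and Definitions}

We abbreviate $W\cup\{i\}$ and $W\setminus\{i\}$ by $W+i$ and $W-i$. For $T\subseteq[N]$, let
\[
\mX_T:=\{x\in\mX: T\subseteq\sigma(x)\},\qquad g_T:=g+\delta_{\mX_T},
\]
where $\delta$ denotes the indicator function. Each $\mX_T$ is closed and convex, and $\mZ=\bigcup_{|T|=M}\mX_T$. In particular, $\mL$ is compact. Scenario $i$ is \emph{active} at $x$ if $C_i(x)=b_i$. A \emph{leading set} at $x$ consists of the indices of $M$ smallest numbers $C_i(x)-b_i$, with ties broken arbitrarily. We write $\mT_\mZ(x)$ for the Bouligand tangent cone, $f'(x;d)$ for the directional derivative, and $\partial$ for the limiting subdifferential, which is the usual one for convex functions.

\begin{defi}\label{def:stat}
Let $x\in\mZ$.\\
\emph{(i)} $x$ is \emph{piecewise critical} if it minimizes $g-\ip s\cdot$ over $\mX_S$ for some $s\in\partial h(x)$ and some leading set $S$ at $x$.\\
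\emph{(ii)} $x$ is \emph{B-critical} if it is a local minimizer of $g-\ip s\cdot$ over $\mZ$ for some $s\in\partial h(x)$.\\
\emph{(iii)} $x$ is \emph{$\varepsilon$-B-stationary} if $f'(x;d)\ge-\varepsilon\|d\|$ for all $d\in\mT_\mZ(x)$. It is \emph{B-stationary} if this holds with $\varepsilon=0$.
\end{defi}

Since $g$ is locally Lipschitz and directionally differentiable, a B-critical point at which $h$ is differentiable is B-stationary. If $h=0$, the B-critical points are the local minimizers.

A proper lower semicontinuous function $\psi$ has the \emph{K\L\ property} at $\bar w$ if there are $\eta>0$ and a continuous concave $\chi:[0,\eta)\to\R_+$, with $\chi(0)=0$ and a continuous positive derivative on $(0,\eta)$, such that
\[
\chi'(\psi(w)-\psi(\bar w))\,\dist(0,\partial\psi(w))\ge1
\]
for all $w$ near $\bar w$ with $0<\psi(w)-\psi(\bar w)<\eta$. It has \emph{exponent} $\theta\in[0,1)$ if $\chi$ can be taken to be a multiple of $t^{1-\theta}$. A \emph{K\L\ function} has this property wherever $\partial\psi\ne\emptyset$. Proper lower semicontinuous semialgebraic functions are K\L\ functions \cite{ABRS}.

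Section~\ref{sec:alg} presents the algorithms, and Section~\ref{sec:conv} analyzes them. Section~\ref{sec:ext} treats random samples and degenerate instances.

\section{Algorithms for Chance Constrained Programs}\label{sec:alg}

We first describe the subproblems and a nondegeneracy property that they almost always have. We then state one algorithm for convex objectives and one for DC objectives.

\subsection{Scenario Subproblems and Nondegeneracy}

Fix a finite convex function $\varphi$ on $U$. Write $x\preceq y$ if $(\varphi(x),\|x\|)\le(\varphi(y),\|y\|)$ lexicographically, and $x\prec y$ if this inequality is strict. Let $x(T)$ be the minimizer of $\varphi$ over $\mX_T$ that has least norm. It exists and is unique whenever the minimum is attained. An equation $y=x(T)$ includes the assertion that $x(T)$ exists.

\emph{Solving the subproblem $T$} means computing $x(T)$ or finding that it does not exist. This takes one convex program, and a second one to select the least norm if the minimizer is not unique.

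\begin{lemma}\label{lem:basic}
The following statements hold.\\
\emph{(i)} If $x(T)$ exists and $y\in\mX_T$, then $x(T)\preceq y$. If also $y\preceq x(T)$, then $y=x(T)$.\\
\emph{(ii)} If $y=x(T)$ and $T\subseteq T'\subseteq\sigma(y)$, then $y=x(T')$.\\
\emph{(iii)} If $y=x(T+i)$ and $C_i(y)<b_i$, then $y=x(T)$.\\
\emph{(iv)} If $|\sigma(y)|=M$, then $\mZ$ and $\mX_{\sigma(y)}$ coincide near $y$.
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the definition and uniqueness of $x(T)$. For (iii), suppose that $z\in\mX_T$ and $z\prec y$. By convexity of $\varphi$ and of the norm, $y+t(z-y)\prec y$ for all $t\in(0,1]$. For small $t$ this point lies in $\mX_{T+i}$, a contradiction. For (iv), continuity gives $\sigma(x)\subseteq\sigma(y)$ for $x$ near $y$. For such $x$, $|\sigma(x)|\ge M$ holds exactly when $\sigma(x)=\sigma(y)$.
\end{proof}

\begin{defi}\label{def:nd}
The function $\varphi$ is \emph{nondegenerate at $y$} if, for all $W\subseteq[N]$ and distinct $i,j\notin W$,
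\[
y=x(W+i)=x(W+j)\quad\Longrightarrow\quad y=x(W).
\]
It is \emph{nondegenerate} if this holds at every $y$.
\end{defi}

\begin{lemma}\label{lem:gen}
Fix $\varphi$, $\mX$, and $C_1,\dots,C_N$. Then $\varphi$ is nondegenerate for almost every $b\in\R^N$.
\end{lemma}

\begin{proof}
For $i\notin T$, let $E_{T,i}$ be the set of $b$ for which $x(T)$ exists and $C_i(x(T))=b_i$. If the implication in Definition~\ref{def:nd} fails, then $C_i(y)=b_i$ by Lemma~\ref{lem:basic}(iii), so $b\in E_{W+j,i}$. The point $x(T)$ does not depend on $b_i$. Hence each line parallel to the $i$-th axis meets $E_{T,i}$ at most once, and $E_{T,i}$ is null by Fubini's theorem, provided that it is measurable.

The set $\{(b,x):x=x(T)\}$ is obtained from the closed set $\{(b,x):x\in\mX_T\}$ by removing the projection of the $\sigma$-compact set $\{(b,x,z):x,z\in\mX_T,\ z\prec x\}$. It is therefore Borel. Thus $E_{T,i}$ is a projection of a Borel set, and so it is Lebesgue measurable.
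\end{proof}

In the DC algorithm, the convex objective depends on earlier iterates and hence on $b$. We therefore also need a uniform statement.

\begin{lemma}\label{lem:unif}
Suppose that $g$, $\mX$, and $C_1,\dots,C_N$ are semialgebraic. There is a null set $E\subseteq\R^N$ such that the following hold for every $b\notin E$.\\
\emph{(i)} The function $\varphi=g+\frac\beta2\|\cdot\|^2-\ip p\cdot$ is nondegenerate for all $\beta>0$ and $p\in\R^n$.\\
\emph{(ii)} At most $n$ scenarios are active at any point.
\end{lemma}

\begin{proof}
(i) Fix $W,i,j$. The set of $b$ for which the implication in Definition~\ref{def:nd} fails for some $(\beta,p,y)$ is semialgebraic by the Tarski-Seidenberg theorem, and hence measurable. Fix all coordinates of $b$ other than $b_i$ and $b_j$; this fixes $\mX_W$. By smooth cell decomposition \cite[Chapter 7]{vdD}, $\mX_W$ is a finite union of $C^{n+1}$ submanifolds $\mM$ on each of which $g$, $C_i$, and $C_j$ are $C^{n+1}$. By Sard's theorem, almost every $(b_i,b_j)$ is a regular value of all the maps $(C_i,C_j)|_\mM$. By Fubini's theorem, it suffices to prove the implication for such pairs.

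Suppose that $y=x(W+i)=x(W+j)\ne x(W)$, and let $\mM$ contain $y$. Both $i$ and $j$ are active at $y$ by Lemma~\ref{lem:basic}(iii). Hence the differentials $D_i$ and $D_j$ of $C_i|_\mM$ and $C_j|_\mM$ at $y$ are linearly independent. In particular, $\mM\subseteq\mX_W$ contains a point with $C_i<b_i$. This is Slater's condition for minimizing $\varphi$ over $\mX_W$ subject to $C_i\le b_i$. So there is $\lambda_i\ge0$ such that $y$ minimizes $\varphi+\lambda_iC_i$ over $\mX_W$ \cite[Section 28]{Roc}. We have $\lambda_i>0$, because $\varphi$ is strongly convex and $y\ne x(W)$. The same argument gives $\lambda_j>0$. Differentiating along $\mM$ yields
\[
\lambda_iD_i=-D(\varphi|_\mM)(y)=\lambda_jD_j,
\]
which contradicts linear independence.

(ii) If $|A|=n+1$, the locally Lipschitz map $(C_i)_{i\in A}:\R^n\to\R^{n+1}$ has a null image. Exclude all $b$ for which $(b_i)_{i\in A}$ lies in such an image.
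\end{proof}

\subsection{An Algorithm for Convex Objectives}

Call $T\subseteq[N]$ \emph{accepted} if $x(T)$ exists and belongs to $\mZ$, and \emph{rejected} otherwise. Acceptance is not monotone in $T$, since $x(T)$ may satisfy scenarios outside $T$. Still, bisection along a chain of sets with a rejected bottom and an accepted top finds a rejected set $W$ and an index $p$ such that $W+p$ is accepted. We call $p$ a \emph{pivot}.

The algorithm moves to $x(W+p)$ and imposes $W$ from then on. Every better point that satisfies $W$ must violate $p$. So a pivot can be discarded permanently, and only $r$ pivots are ever needed.

\begin{algorithm}[ht]
\caption{Permanent discarding for a convex objective}\label{alg1}
\begin{algorithmic}[1]
\STATE \textbf{Input}: a convex function $\varphi$ and a point $y\in\mZ$; set $B=2^{\lfloor\log_2(N/r)\rfloor}$
\STATE if $\emptyset$ is accepted, return $x(\emptyset)$; otherwise set $W\leftarrow\emptyset$, $P\leftarrow\emptyset$ \label{ln:empty}
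\WHILE{$|\sigma(y)\setminus P|\ge M$}
\STATE choose a chain $W=T_{|W|}\subset\dots\subset T_M\subseteq\sigma(y)\setminus P$ with $|T_t|=t$
\STATE $l\leftarrow|W|$, $u\leftarrow\min\{l+B,M\}$
\STATE while $T_u$ is rejected: $l\leftarrow u$, then $u\leftarrow\min\{l+B,M\}$ \label{ln:block}
\STATE while $u-l>1$: $t\leftarrow\lfloor(l+u)/2\rfloor$; if $T_t$ is accepted, $u\leftarrow t$; otherwise $l\leftarrow t$ \label{ln:bis}
\STATE $W\leftarrow T_l$, \ $P\leftarrow P\cup(T_u\setminus T_l)$, \ $y\leftarrow x(T_u)$
\ENDWHILE
\STATE return $y$
\end{algorithmic}
\end{algorithm}

\subsection{A Proximal DC Algorithm}

Fix $\beta>0$. Given $x^k\in\mZ$ and $s^k\in\partial h(x^k)$, define the model
\begin{equation}\label{model}
\varphi_k(x):=g(x)-h(x^k)-\ip{s^k}{x-x^k}+\frac\beta2\|x-x^k\|^2 .
\end{equation}
Let $x_k(T)$ denote $x(T)$ for $\varphi=\varphi_k$. By strong convexity, it exists whenever $\mX_T\ne\emptyset$. Algorithm~\ref{alg2} linearizes only the objective. It first tries a few swaps of one scenario, and then applies Algorithm~\ref{alg1} to the model over the nonconvex set $\mZ$. The swaps are what allow local optimality to pass to the limit.

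\begin{algorithm}[ht]
\caption{A proximal DC algorithm with permanent discarding}\label{alg2}
\begin{algorithmic}[1]
\STATE \textbf{Input}: $x^0\in\mZ$ and $\beta>0$
\FOR{$k=0,1,\dots$}
\STATE choose $s^k\in\partial h(x^k)$, a leading set $S_k$ at $x^k$, and $i_k\in\arg\min_{i\notin S_k}\{C_i(x^k)-b_i\}$
\STATE compute $z^k=x_k(S_k)$
\STATE for each $j\in S_k$ active at $z^k$, compute $x_k(S_k-j+i_k)$ if it exists
\STATE among these points and $z^k$, let $y^k$ have the least value of $\varphi_k$
\STATE let $x^{k+1}$ be the output of Algorithm~\ref{alg1} with input $(\varphi_k,y^k)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

We now compare the stationarity notions. In \cite{WJKB}, a point $x\in\mZ$ is a KKT point if there is $\lambda\ge0$ with $\lambda(G(x)-H(x))=0$ and
\[
0\in\partial g(x)-\partial h(x)+\lambda(\partial G(x)-\partial H(x))+\partial\delta_\mX(x).
\]
The generalized MFCQ of that paper implies that, for every $s_H\in\partial H(x)$, some $y\in\mX$ satisfies
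\begin{equation}\label{slater}
G(y)<H(x)+\ip{s_H}{y-x}.
\end{equation}

\begin{lemma}\label{lem:kkt}
A piecewise critical point $x$ at which the generalized MFCQ holds is a KKT point.
\end{lemma}

\begin{proof}
Take $s$ and $S$ from Definition~\ref{def:stat}(i). Choose $s_i\in\partial C_i(x)$, and put $s_H=\sum_{i\notin S}s_i$ and $a(y)=H(x)+\ip{s_H}{y-x}$. Since $S$ is a leading set, $a(y)\le\sum_{i\notin S}(C_i(y)-b_i)\le H(y)$ for all $y$. Thus $s_H\in\partial H(x)$, and $G(y)-a(y)\ge C_j(y)-b_j$ for every $j\in S$. The convex set $\{y\in\mX:G(y)\le a(y)\}$ is therefore contained in $\mX_S$. It contains $x$, so $x$ minimizes $g-\ip s\cdot$ over it. Slater's condition \eqref{slater} gives the required multiplier.
\end{proof}

The converse fails, and the failure persists under perturbation.

\begin{exam}\label{ex}
Let $\mX=\R^3$, $N=3$, $M=2$, $C_i(x)=x_i$, $b=0$, $h=0$, and $g(x)=\frac12\|x-(2,2,-1)\|^2$. The generalized MFCQ holds everywhere, with $y=x-(1,1,1)$ in \eqref{slater}. At the origin, the subgradient $s_H=(0,0,1)$ is admissible. It gives the subproblem of \cite{WJKB} the constraints
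\[
x_1\le0,\qquad x_2\le0,\qquad x_1+x_2-x_3\le0.
\]
The vector $-\nabla g(0)=(2,2,-1)$ is the sum of their three normals. So the origin is a KKT point, and the algorithm of \cite{WJKB} can remain there for any value of its proximal parameter. However, $(0,0,-1)$ is a descent direction that is feasible for every piece. Hence the origin is neither piecewise critical nor B-stationary. The three multipliers are positive, so the same conclusions hold at the point $x=b$ for every small $b$.
\end{exam}

\section{Convergence and Iteration Complexity Analysis}\label{sec:conv}

We begin with Algorithm~\ref{alg1}, since the analysis of Algorithm~\ref{alg2} rests on it.

\subsection{Finite Termination at a Local Minimizer}

\begin{thm}\label{thm:finite}
Suppose that Assumption~\ref{AS}(b) holds, $\varphi$ is finite and convex on $U$, $y^0\in\mZ$, and $\{x\in\mZ:\varphi(x)\le\varphi(y^0)\}$ is bounded. Started at $y^0$, Algorithm~\ref{alg1} solves at most $Q$ subproblems and returns $y\in\mZ$ with the following properties.\\
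\emph{(i)} $\varphi(y)\le\varphi(y^0)$, and $y=x(T)$ for some $T$ with $|T|=M$.\\
\emph{(ii)} If $\varphi$ is nondegenerate at $y$, then
\begin{equation}\label{cert}
y=x(\emptyset),\qquad\text{or}\qquad|\sigma(y)|=M\ \text{ and }\ y=x(\sigma(y)).
\end{equation}
In either case, $y$ is a local minimizer of $\varphi$ over $\mZ$.\\
\emph{(iii)} The conclusion of \emph{(ii)} holds for all $b$ outside a null set that does not depend on $y^0$ or on the choices made by the algorithm.
\end{thm}

\begin{proof}
Condition \eqref{cert} implies local optimality by Lemma~\ref{lem:basic}(iv), and (iii) follows from (ii) and Lemma~\ref{lem:gen}. If the algorithm returns in line~\ref{ln:empty}, all claims follow from Lemma~\ref{lem:basic}(i) and (ii). So assume that $\emptyset$ is rejected. Call one pass through the outer loop a \emph{round}. There is at least one round, since $y^0\in\mZ$.

\emph{Step 1: invariants.} We claim that initially and after each round,
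\begin{equation}\label{inv}
y\in\mZ,\qquad y\preceq y^0,\qquad W\text{ is rejected},\qquad W\subseteq\sigma(y)\setminus P,\qquad|W|<M.
\end{equation}
This is clear initially. Suppose that it holds at the start of a round. The loop condition then guarantees that the chain exists. We have $y\in\mX_{T_M}\subseteq\mZ$, so $\{x\in\mX_{T_M}:\varphi(x)\le\varphi(y)\}$ is nonempty and compact. Hence $T_M$ is accepted, and line~\ref{ln:block} stops with $T_l$ rejected and $T_u$ accepted. Line~\ref{ln:bis} preserves both properties and ends with $T_u=T_l+p$, where $p\notin P$. The new point $x(T_u)$ lies in $\mZ$ and satisfies all scenarios in $T_u$. Moreover, $x(T_u)\preceq y$, because $y\in\mX_{T_u}$. Finally, $T_l$ is disjoint from $P+p$, and $l<M$. This proves \eqref{inv}. It also shows that $W$ never shrinks, that $y$ never increases in the order $\preceq$, and that $P$ gains one element per round.

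\emph{Step 2: the number of subproblems.} A round can start only if $N-|P|\ge M$, so there are at most $r$ rounds. Each rejection in line~\ref{ln:block} has $u<M$ and thus raises $l$ by exactly $B$. Over the whole run, $l$ is nondecreasing and smaller than $M$. Hence there are at most $N/B$ such rejections. In addition, each round solves one accepted subproblem in line~\ref{ln:block} and at most $\log_2B$ subproblems in line~\ref{ln:bis}. With $\tau=N/(rB)\in[1,2)$, the total is at most
\[
1+\frac NB+r(1+\log_2B)=1+r\Bigl(1+\tau-\log_2\tau+\log_2\frac Nr\Bigr)\le Q.
\]
The last inequality holds because $\tau-\log_2\tau$ is convex and equals $1$ at $\tau=1$ and $\tau=2$.

\emph{Step 3: the output.} Let $y,W,P$ now denote the final values, and let $p$ be the last pivot. Then $y=x(W+p)$ and $|W+p|\le M\le|\sigma(y)|$. So Lemma~\ref{lem:basic}(ii) gives (i).

We claim that
\begin{equation}\label{key}
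y=x(W+q)\qquad\text{for every }q\in P\cap\sigma(y).
\end{equation}
The round that selected $q$ ended with a set $W_q\subseteq W$ and the point $y_q=x(W_q+q)$. By monotonicity, $y\preceq y_q$. On the other hand, $y\in\mX_{W_q+q}$, since $W+q\subseteq\sigma(y)$. Lemma~\ref{lem:basic}(i) gives $y=y_q$, and Lemma~\ref{lem:basic}(ii) then gives \eqref{key}.

Suppose that $\varphi$ is nondegenerate at $y$. If $P\cap\sigma(y)$ had two elements, then \eqref{key} and $P\cap W=\emptyset$ would give $y=x(W)$. This is impossible, because $y\in\mZ$ and $W$ is rejected. Hence $|P\cap\sigma(y)|\le1$. The loop has stopped, so $|\sigma(y)\setminus P|\le M-1$. Therefore $|\sigma(y)|=M$, and (i) gives $y=x(\sigma(y))$.
\end{proof}

Condition \eqref{cert} can be checked at termination, so nondegeneracy need not be verified in advance. With $B=1$, the count in Step 2 becomes $1+(M-1)+r=N+1$. If $N-M$ is bounded, then $Q=O(\log N)$.

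\subsection{Subsequential Convergence}

In the rest of this section, Assumption~\ref{AS} holds and $\{x^k\}$ is generated by Algorithm~\ref{alg2}. Put $d_k:=\|x^{k+1}-x^k\|$. By Theorem~\ref{thm:finite}(i), there are sets $T_k$ with $|T_k|=M$ and $x^{k+1}=x_k(T_k)$. Thus
\begin{equation}\label{opt}
s^k-\beta(x^{k+1}-x^k)\in\partial g_{T_k}(x^{k+1}).
\end{equation}

\begin{lemma}\label{lem:desc}
For all $k\ge0$,
\begin{equation}\label{dom}
\varphi_k(x^{k+1})\le\varphi_k(x)\qquad\text{for all }x\in\mX_{S_k}\cup\bigcup_{j\in S_k}\mX_{S_k-j+i_k},
\end{equation}
and
\begin{equation}\label{desc}
f(x^{k+1})+\frac\beta2d_k^2\le\varphi_k(x^{k+1})\le f(x^k).
\end{equation}
Consequently, $x^k\in\mL$, the sequence $\{s^k\}$ is bounded, $f(x^k)$ decreases to a finite limit $f^*$, and $d_k\to0$.
\end{lemma}

\begin{proof}
We have $\varphi_k(x^{k+1})\le\varphi_k(y^k)$, which proves \eqref{dom} on $\mX_{S_k}$ and on the swaps that were tried. If $j\in S_k$ is not active at $z^k$, then $z^k=x_k(S_k-j)$ by Lemma~\ref{lem:basic}(iii). So $\varphi_k\ge\varphi_k(z^k)$ on $\mX_{S_k-j+i_k}$, and \eqref{dom} holds there too. The second inequality in \eqref{desc} is \eqref{dom} at $x=x^k$, and the first is the subgradient inequality for $h$. The remaining claims follow because $\mL$ is a compact subset of $U$.
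\end{proof}

\begin{thm}\label{thm:sub}
Let $x^*$ be an accumulation point of $\{x^k\}$.\\
\emph{(i)} For every $b$, the point $x^*$ is piecewise critical.\\
\emph{(ii)} If $g-\ip s\cdot+\frac\beta2\|\cdot-x^*\|^2$ is nondegenerate at $x^*$ for each $s\in\partial h(x^*)$, then $x^*$ is B-critical.\\
\emph{(iii)} If $g$, $\mX$, and the $C_i$ are semialgebraic and $b$ is outside the null set $E$ of Lemma~\ref{lem:unif}, then $x^*$ is B-critical.
\end{thm}

\begin{proof}
Pass to a subsequence along which $x^k\to x^*$, $s^k\to s^*\in\partial h(x^*)$, $S_k=S$, and $i_k=i$. By continuity, $f(x^*)=f^*$, $x^*\in\mX_S$, $S$ is a leading set at $x^*$, and $i$ minimizes $C_t(x^*)-b_t$ over $t\notin S$. Along the subsequence, $\varphi_k$ converges pointwise to the model $\varphi_*$ defined by $(x^*,s^*)$. Write $x_*(T)$ for its subproblem solutions. By \eqref{dom} and \eqref{desc}, we have $\varphi_k\ge f^*$ on a set that is fixed along the subsequence. Hence
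\begin{equation}\label{lim}
\varphi_*(x)\ge f^*=\varphi_*(x^*)\qquad\text{for all }x\in\mX_S\cup\bigcup_{j\in S}\mX_{S-j+i}.
\end{equation}
The proximal term in $\varphi_*$ has zero gradient at $x^*$. So, on any convex subset of $\mX$ containing $x^*$, the point $x^*$ minimizes $\varphi_*$ if and only if it minimizes $g-\ip{s^*}\cdot$. Since \eqref{lim} gives $x^*=x_*(S)$, this proves (i).

For (ii), if $|\sigma(x^*)|=M$, then $\sigma(x^*)=S$ and Lemma~\ref{lem:basic}(iv) applies. Otherwise $i\in\sigma(x^*)$, and \eqref{lim} gives $x^*=x_*(S-j+i)$ for all $j\in S$. Nondegeneracy with $W=S-j$ then gives $x^*=x_*(S-j)$ for all $j\in S$.

We show by induction on $|J|$ that $x^*=x_*(S\setminus J)$ for every $J\subseteq S$. The cases $|J|\le1$ are done. If $|J|\ge2$, take distinct $j,j'\in J$ and put $W=S\setminus J$. The induction hypothesis gives $x^*=x_*(W+j)=x_*(W+j')$, so $x^*=x_*(W)$. Taking $J=S$, we find that $x^*$ minimizes $g-\ip{s^*}\cdot$ over all of $\mX$. This proves (ii).

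Part (iii) follows from (ii) and Lemma~\ref{lem:unif}(i).
\end{proof}

\subsection{Convergence of the Entire Sequence}

Let $h^*(s):=\sup_{x\in U}\{\ip sx-h(x)\}$. If $s\in\partial h(x)$, then $h^*(s)=\ip sx-h(x)$ and $x\in\partial h^*(s)$. For $|T|=M$ with $\mX_T\ne\emptyset$, define
\[
\psi_T(x,s):=g_T(x)-\ip xs+h^*(s).
\]
Unlike the potential in \cite{WJKB}, these functions involve no linearized constraint. No multiplier enters the estimates below, and this is why no constraint qualification is needed. The K\L\ exponents of the two kinds of potential need not agree.

\begin{thm}\label{thm:KL}
Let $b$ be arbitrary, and suppose that each $\psi_T$ is a K\L\ function. This holds if $g$, $h$, $\mX$, and the $C_i$ are semialgebraic. Then $\sum_kd_k<\infty$, and $x^k$ converges to a point $x^*$ to which Theorem~\ref{thm:sub} applies. If all $\psi_T$ have exponent $\theta$, then the following hold.\\
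\emph{(i)} If $\theta=0$, then $x^k=x^*$ for all large $k$.\\
\emph{(ii)} If $\theta\in(0,1/2]$, then $\|x^k-x^*\|=O(q^k)$ for some $q\in(0,1)$.\\
\emph{(iii)} If $\theta\in(1/2,1)$, then $\|x^k-x^*\|=O(k^{-(1-\theta)/(2\theta-1)})$.
\end{thm}

\begin{proof}
Put $w^k=(x^{k+1},s^k)$ and $a_k=\psi_{T_k}(w^k)=\varphi_k(x^{k+1})-\frac\beta2d_k^2$. By \eqref{desc}, $f(x^{k+1})\le a_k\le f(x^k)-\frac\beta2d_k^2$. So $e_k:=a_k-f^*$ decreases to zero, and
\begin{equation}\label{suff}
e_k-e_{k+1}\ge\frac\beta2d_{k+1}^2.
\end{equation}
By \eqref{opt} and $x^k\in\partial h^*(s^k)$, the vector $(\beta(x^k-x^{k+1}),\,x^k-x^{k+1})$ lies in $\partial\psi_{T_k}(w^k)$. Its norm is at most $(1+\beta)d_k$. If some $e_k$ is zero, then \eqref{suff} shows that the sequence is eventually constant. So assume that all $e_k$ are positive.

The accumulation points $(T,\bar x,\bar s)$ of $(T_k,w^k)$ form a compact set. Since $d_k\to0$, each of them satisfies $\bar s\in\partial h(\bar x)$ and $\bar x\in\mX_T$. Hence $\psi_T(\bar x,\bar s)=f^*$, and passing to the limit in the subgradients above gives $0\in\partial\psi_T(\bar x,\bar s)$. Cover this compact set by finitely many K\L\ neighborhoods, and let $\chi$ be the sum of the associated functions. Then, for all large $k$,
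\begin{equation}\label{KL}
(1+\beta)\chi'(e_k)d_k\ge1.
\end{equation}
Put $\gamma=2(1+\beta)/\beta$. Concavity of $\chi$, \eqref{suff}, and \eqref{KL} give $d_{k+1}^2\le\gamma d_k(\chi(e_k)-\chi(e_{k+1}))$. Therefore
\[
2d_{k+1}\le d_k+\gamma(\chi(e_k)-\chi(e_{k+1})).
\]
Summing shows that $R_k:=\sum_{t\ge k}d_t$ is finite and that $R_k\le2d_k+\gamma\chi(e_k)$ for large $k$. Thus $x^k$ converges, and $\|x^k-x^*\|\le R_k$.

Now let $\chi$ be a multiple of $t^{1-\theta}$. Then \eqref{KL} reads $e_k^\theta=O(d_k)$. For $\theta=0$ this contradicts $d_k\to0$, which proves (i). For $\theta>0$, it gives $R_k=O(d_k+d_k^{(1-\theta)/\theta})$. With $\nu=\max\{1,\theta/(1-\theta)\}$, there is thus $\kappa>1$ such that $R_k^\nu\le\kappa(R_k-R_{k+1})$ for large $k$. If $\nu=1$, this is a linear rate. If $\nu>1$, convexity of $t^{1-\nu}$ gives $R_{k+1}^{1-\nu}-R_k^{1-\nu}\ge(\nu-1)/\kappa$, and (iii) follows.
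\end{proof}

The next theorem shows that the linear rate is the typical case. For $c\in\R^n$, put $f_c:=f-\ip c\cdot$. We run Algorithm~\ref{alg2} on $f_c$ by replacing $h$ with $h+\ip c\cdot$, and we require Assumption~\ref{AS}(c) for $f_c$.

\begin{thm}\label{thm:lin}
Suppose that $h$ is differentiable with locally Lipschitz gradient.\\
\emph{(i)} For every $b$ and almost every $c$, the iterates for $f_c$ converge to a point $x^*$, and $\|x^k-x^*\|=O(q^k)$ for some $q\in(0,1)$.\\
\emph{(ii)} For almost every $(b,c)$, every accumulation point is B-stationary for $f_c$.\\
The exceptional sets do not depend on $x^0$ or $\beta$.
\end{thm}

\begin{proof}
(i) Fix $b$. For each $T\subseteq[N]$ with $\mX_T\ne\emptyset$, let $\Pi_T$ be the proximal map of $g_T$. It is nonexpansive, and $x=\Pi_T(u)$ if and only if $u-x\in\partial g_T(x)$. The map
\[
\Phi_T(u):=u-\Pi_T(u)-\nabla h(\Pi_T(u))
\]
from $\R^n$ to $\R^n$ is locally Lipschitz. By Rademacher's theorem and the area formula \cite[Chapter 3]{EG}, the points where $\Phi_T$ is not differentiable or has a singular derivative have a null image. Take $c$ outside these finitely many null sets. Each solution $\bar u$ of $\Phi_T(u)=c$ then has a neighborhood on which
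\begin{equation}\label{eb}
\|u-\bar u\|\le\kappa\|\Phi_T(u)-c\|
\end{equation}
for some $\kappa$. In particular, the solutions are isolated.

Put $v^k=c+\nabla h(x^k)-\beta(x^{k+1}-x^k)$ and $u^k=x^{k+1}+v^k$. By \eqref{opt}, $v^k\in\partial g_{T_k}(x^{k+1})$, so $x^{k+1}=\Pi_{T_k}(u^k)$. If $\ell$ is a Lipschitz constant of $\nabla h$ on the compact level set, then
\[
\|\Phi_{T_k}(u^k)-c\|\le(\ell+\beta)d_k\to0.
\]
The sequence $(T_k,u^k)$ is bounded, and its accumulation points $(T,\bar u)$ solve $\Phi_T(\bar u)=c$. They form a compact set of isolated points, so there are finitely many. Hence, with a common $\kappa$, for each large $k$ there is an accumulation point $(T_k,\bar u)$ such that $\|u^k-\bar u\|\le\kappa(\ell+\beta)d_k$.

Put $\bar x=\Pi_{T_k}(\bar u)$ and $\bar v=\bar u-\bar x=c+\nabla h(\bar x)$. The point $\bar x$ is an accumulation point of the iterates, so $f_c(\bar x)=f^*$, the limit of $f_c(x^k)$. The subgradient inequalities for $g_{T_k}$ at $x^{k+1}$ and for $h$ at $\bar x$ give
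\[
f_c(x^{k+1})-f^*\le\ip{v^k-\bar v}{x^{k+1}-\bar x}\le\tfrac14\|u^k-\bar u\|^2\le\tfrac14\kappa^2(\ell+\beta)^2d_k^2.
\]
By \eqref{desc}, the last expression is at most $K(f_c(x^k)-f_c(x^{k+1}))$, where $K=\kappa^2(\ell+\beta)^2/(2\beta)$. So $f_c(x^k)-f^*$ eventually contracts by the factor $K/(1+K)$ at each step. Since $d_k^2\le\frac2\beta(f_c(x^k)-f^*)$, the steps $d_k$ are bounded by a decreasing geometric sequence. This proves (i).

(ii) Call $x$ \emph{$T$-critical} if $c+\nabla h(x)\in\partial g_T(x)$. Equivalently, $x=\Pi_T(u)$ for a solution of $\Phi_T(u)=c$. For $i\notin T$, let $F_{T,i}$ be the set of $(b,c)$ for which some $T$-critical point has $C_i(x)=b_i$. This set is measurable by the argument of Lemma~\ref{lem:gen}, with $z\prec x$ replaced by $g(z)-g(x)<\ip{c+\nabla h(x)}{z-x}$. Fix all coordinates of $b$ other than $b_i$. By the proof of (i), for almost every $c$ there are at most countably many $T$-critical points, and they do not depend on $b_i$. Hence $F_{T,i}$ is null.

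Take $(b,c)$ outside all these sets. Let $x^*$ be an accumulation point, with limit model $\varphi_*$. If $x^*=x_*(W+i)=x_*(W+j)$ for distinct $i,j\notin W$, then $x^*$ is $(W+j)$-critical. So $C_i(x^*)<b_i$, and Lemma~\ref{lem:basic}(iii) gives $x^*=x_*(W)$. Thus $\varphi_*$ is nondegenerate at $x^*$, and Theorem~\ref{thm:sub}(ii) applies.
\end{proof}

\subsection{Iteration Complexity for Computing an Approximate B-Stationary Point}

Put $\Delta:=f(x^0)-\min_\mZ f$. For every $b$, Lemma~\ref{lem:desc} gives
\[
\min_{k<K}\Bigl\{f(x^k)-\min_{\mX_{S_k}}\varphi_k\Bigr\}\le\frac\Delta K.
\]
This is the counterpart of the $O(1/K)$ gap bound in \cite[Theorem 3]{WJKB}, and like that bound it concerns one convex subset of $\mZ$. For almost every $b$, we can control all feasible directions.

\begin{thm}\label{thm:comp}
Suppose that $g$, $\mX$, and the $C_i$ are semialgebraic and that $b\notin E$. Then each $x^{k+1}$ is a local minimizer of $\varphi_k$ over $\mZ$, and each iteration solves at most $Q+n+1$ subproblems. If, in addition, $h$ is differentiable and $\nabla h$ is $\ell$-Lipschitz on $\mL$, then one of $x^1,\dots,x^K$ is $\varepsilon$-B-stationary for every positive integer
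\[
K\ge\frac{2(\ell+\beta)^2\Delta}{\beta\varepsilon^2}.
\]
For $\beta=\ell>0$, the right-hand side is $8\ell\Delta/\varepsilon^2$.
\end{thm}

\begin{proof}
Every $\varphi_k$ is nondegenerate by Lemma~\ref{lem:unif}(i), so Theorem~\ref{thm:finite}(ii) gives local optimality. By Lemma~\ref{lem:unif}(ii), at most $n$ swaps are tried, which gives the count. For $d\in\mT_\mZ(x^{k+1})$, local optimality yields
\[
0\le\varphi_k'(x^{k+1};d)=f'(x^{k+1};d)+\ip{\nabla h(x^{k+1})-\nabla h(x^k)+\beta(x^{k+1}-x^k)}{d}.
\]
Hence $x^{k+1}$ is $(\ell+\beta)d_k$-B-stationary. Summing \eqref{desc} gives $\min_{k<K}d_k^2\le2\Delta/(\beta K)$, and the claim follows.
\end{proof}

\section{Extensions}\label{sec:ext}

We now explain when the almost-everywhere statements apply to a random sample, and what is possible on the remaining instances.

\subsection{Samples from Continuous Distributions}\label{sec:sample}

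Fix $f$ and $\mX$ before drawing independent scenarios. Suppose that, on $\mX$, each scenario constraint can be written as $C(x,\zeta)\le\eta$, where $C(\cdot,\zeta)$ is convex and the scalar $\eta$ has a conditional density given $\zeta$. Conditionally on $\zeta^1,\dots,\zeta^N$, the vector $b=(\eta^1,\dots,\eta^N)$ has a density, so it avoids the null sets of Lemmas~\ref{lem:gen} and~\ref{lem:unif} almost surely. Theorems~\ref{thm:finite}(iii), \ref{thm:sub}(iii), and~\ref{thm:comp} then apply with probability one to the unperturbed SAA. The starting point may depend on the sample in any way.

If $\xi$ has a density, all three types of constraint tested in \cite{WJKB} have this form, with semialgebraic $C$.
\begin{itemize}
\item For the portfolio constraint $\ip\xi x\ge R$ with $\sum_tx_t=1$, take $\eta=\xi_1$ and $C=R-\sum_t(\xi_t-\xi_1)x_t$.
\item For the demand constraints $\sum_tx_{tj}\ge\xi_j$, take $\eta=-\xi_1$ and $C=\max_j(\xi_j-\xi_1-\sum_tx_{tj})$.
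\item For the constraints $\sum_t\xi_{tj}^2x_t^2\le\vartheta$ with $\vartheta>0$, take $\eta=\vartheta/\|\xi\|^2$ and $C=\max_j\sum_t\xi_{tj}^2x_t^2/\|\xi\|^2$.
\end{itemize}

\subsection{Degenerate Instances}

Some exceptional set in Theorem~\ref{thm:finite} is unavoidable. The following reduction is in the spirit of the classical hardness of the densest hemisphere problem \cite{JP}.

\begin{prop}\label{prop:hard}
It is NP-hard to find a local minimizer, or a B-stationary point, of Problem~\eqref{P}. This holds even if $f$ and the $C_i$ are linear, $\mX$ is a polytope, $b=0$, and a feasible point is given.
\end{prop}

\begin{proof}
Take a graph with vertex set $[N]$ and an integer $1\le k\le N-1$. Let
\[
\mX=\{(t,u)\in[0,1]^{1+N}:\ u_i+u_j\ge t\text{ for every edge }ij\},
\]
and put $C_i(t,u)=u_i$, $M=N-k$, and $f(t,u)=\sum_iu_i-Nt$. The origin is feasible, and $\mZ$ is star-shaped about it. A local minimizer exists by compactness, and every local minimizer is B-stationary.

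Let $(t,u)$ be B-stationary. If $t>0$, the support of $u$ is a vertex cover of size at most $k$. If $t=0$, then $u=0$, since otherwise $-(t,u)$ is a feasible descent direction. In this case there is no vertex cover of size at most $k$: its indicator vector $v$ would give the feasible direction $(1,v)$, with slope at most $k-N<0$. Thus any B-stationary point decides the vertex cover problem.
\end{proof}

An arbitrarily small perturbation removes this obstacle. Consider a rational instance with linear $f$, affine $c_j$, a polytope $\mX$, $b=0$, and a given feasible point. Replace each $b_i$ by an independent uniform draw from $J$ equally spaced values in $(0,\delta]$. The given point stays feasible. By the proof of Lemma~\ref{lem:gen}, each event $E_{T,i}$ has probability at most $1/J$. So the objective is degenerate with probability at most $N2^N/J$. Each subproblem consists of a linear program and a convex quadratic program, and both are solvable in polynomial time \cite{KTK}. With $J=\lceil N2^N/\pi\rceil$, Algorithm~\ref{alg1} therefore returns an exact local minimizer of the perturbed instance with probability at least $1-\pi$. Its running time is polynomial in the input size, $\log(1/\delta)$, and $\log(1/\pi)$.

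\section{Conclusions}

For a convex objective and almost every right-hand side, at most $1+r(2+\log_2(N/r))$ convex subproblems turn any feasible point of the SAA into an exact local minimizer that is no worse. Used inside a proximal DC method, this procedure gives convergence without a constraint qualification. For a smooth concave part and generic data, it also gives B-stationary limits, a linear rate, and a polynomial bound for approximate B-stationarity.

The guarantees are local: we bound neither the radius of local optimality nor the gap to the global minimum. An iteration of Algorithm~\ref{alg2} solves several subproblems, whereas an iteration in \cite{WJKB} solves one, and we have not compared the methods numerically. The counting argument uses a single chance constraint, possibly joint, with equally likely scenarios. We do not know whether it extends to unequal probabilities or to several chance constraints.

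\begin{thebibliography}{99}\small

\bibitem{AB} H. Attouch and J. Bolte. On the convergence of the proximal algorithm for nonsmooth functions involving analytic features. \emph{Math. Program.}, 116, 2009.

\bibitem{ABRS} H. Attouch, J. Bolte, P. Redont, and A. Soubeyran. Proximal alternating minimization and projection methods for nonconvex problems: an approach based on the Kurdyka-\L ojasiewicz inequality. \emph{Math. Oper. Res.}, 35, 2010.

\bibitem{BSZ} X. Bai, J. Sun, and X. Zheng. An augmented Lagrangian decomposition method for chance-constrained optimization problems. \emph{INFORMS J. Comput.}, 33, 2021.

\bibitem{BM} E. G. Birgin and J. M. Mart\'inez. A telescopic method with guaranteed B-stationarity for partitioned cardinality and complementarity constraints. arXiv:2611.00897, 2026.

\bibitem{BHP} J. Bolte, A. Hochart, and E. Pauwels. Qualification conditions in semialgebraic programming. \emph{SIAM J. Optim.}, 28, 2018.

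\bibitem{CG} M. C. Campi and S. Garatti. A sampling-and-discarding approach to chance-constrained optimization: feasibility and optimality. \emph{J. Optim. Theory Appl.}, 148:257--280, 2011.

\bibitem{Chan} T. M. Chan. Low-dimensional linear programming with violations. \emph{SIAM J. Comput.}, 34, 2005.

\bibitem{CWZ} F. E. Curtis, A. W\"achter, and V. M. Zavala. A sequential algorithm for solving nonlinear optimization problems with chance constraints. \emph{SIAM J. Optim.}, 28, 2018.

\bibitem{vdD} L. van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem{DIL} D. Drusvyatskiy, A. D. Ioffe, and A. S. Lewis. Generic minimizing behavior in semialgebraic optimization. \emph{SIAM J. Optim.}, 26, 2016.

\bibitem{EG} L. C. Evans and R. F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\bibitem{HLZZ} Z. Hu, X. Liu, S. Zeng, and J. Zhang. Randomized branch methods with inexact subproblems for Bouligand stationarity in linear and quadratic programs with complementarity constraints. arXiv:2609.29888, 2026.

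\bibitem{Hw} F. K. Hwang. A method for detecting all defective members in a population by group testing. \emph{J. Amer. Statist. Assoc.}, 67, 1972.

\bibitem{JF} R. Jeuken and M. Forbes. Active set methods for solving large sample average approximations of chance constrained optimisation problems. arXiv:2307.12443, 2023.

\bibitem{JP} D. S. Johnson and F. P. Preparata. The densest hemisphere problem. \emph{Theoret. Comput. Sci.}, 6, 1978.

\bibitem{KTK} M. K. Kozlov, S. P. Tarasov, and L. G. Khachiyan. The polynomial solvability of convex quadratic programming. \emph{USSR Comput. Math. Math. Phys.}, 20, 1980.

\bibitem{LHP} H. A. Le Thi, V. N. Huynh, and T. Pham Dinh. Finding directional stationary points of DC programs. arXiv:2605.15838, 2026.

\bibitem{LJJ} Z. Li, N. Jiang, and R. Jiang. Solving chance constrained programs via a penalty based difference of convex approach. arXiv:2603.13129, 2026.

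\bibitem{LPT} T. Liu, T. K. Pong, and A. Takeda. A refined convergence analysis of pDCA$_e$ with applications to simultaneous sparse recovery and outlier detection. \emph{Comput. Optim. Appl.}, 73, 2019.

\bibitem{Mat} J. Matou\v sek. On geometric optimization with few violated constraints. \emph{Discrete Comput. Geom.}, 14, 1995.

\bibitem{Ng} T. T. V. Nguyen. Multi-period value-at-risk constrained portfolio optimization via DC programming. arXiv:2608.13748, 2026.

\bibitem{PRA} J.-S. Pang, M. Razaviyayn, and A. Alvarado. Computing B-stationary points of nonsmooth DC programs. \emph{Math. Oper. Res.}, 42, 2017.

\bibitem{PLW} A. Pe\~na-Ordieres, J. R. Luedtke, and A. W\"achter. Solving chance-constrained problems via a smooth sample-based nonlinear approximation. \emph{SIAM J. Optim.}, 30, 2020.

\bibitem{Roc} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

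\bibitem{RPM} L. Romao, A. Papachristodoulou, and K. Margellos. On the exact feasibility of convex scenario programs with discarded constraints. arXiv:2003.13433, 2020.

\bibitem{WJKB} P. Wang, R. Jiang, Q. Kong, and L. Balzano. A proximal DC algorithm for sample average approximation of chance constrained programming. \emph{INFORMS J. Comput.}, 2025. doi:10.1287/ijoc.2024.0648.

\bibitem{ZPXL} S. Zhou, L. Pan, N. Xiu, and G. Y. Li. A 0/1 constrained optimization solving sample average approximation for chance constrained programming. arXiv:2210.11889, 2022.

\end{thebibliography}

\end{document}
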